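\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title[The cubic wave equation with random data]
{A short proof of almost sure global well-posedness for the cubic wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Burq and Tzvetkov on the defocusing cubic
wave equation on $\T^3$ with random data in $H^s\times H^{s-1}$, $0\leq s<1$,
including the invariant set, the growth bounds and their tail estimates. One energy
inequality covers both $s=0$ and $s>0$, and the only probabilistic input is that one
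explicit function of the data has finite expectation. For $s>0$, the proof also
replaces the loss $|t|^\varepsilon$ in the growth bound by a power of $\log|t|$.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{BT}, Burq and Tzvetkov constructed a global flow for the cubic wave equation
with random data of super-critical regularity, and bounded its growth in time. The aim
of this note is to obtain their theorem by a simpler argument. The Cauchy problem is
\begin{equation}\label{NLW}
(\partial_t^2-\Delta)v+v^3=0,\qquad
(v,\partial_tv)|_{t=0}=V=(v_0,v_1)\in\cH^s\equiv H^s(\T^3)\times H^{s-1}(\T^3),
\end{equation}
with $v$ real valued. We write
$$
S(t)V=\cos(t\sqrt{-\Delta})v_0+\frac{\sin(t\sqrt{-\Delta})}{\sqrt{-\Delta}}v_1,
\qquad \bar S(t)V=(S(t)V,\partial_tS(t)V)
$$
for the free evolution. For an integer $N\geq1$, $P_N$ is the projector on the
frequencies $|n|<N$. In particular $P_1$ is the projector on constants.

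We first recall the randomization. Fix $(u_0,u_1)\in\cH^s$, with Fourier series
$$
u_j(x)=a_j+\sum_{n\in\Z^3\setminus\{0\}}
\big(b_{n,j}\cos(n\cdot x)+c_{n,j}\sin(n\cdot x)\big),\qquad j=0,1.
$$
List the individual terms $(a_0,0)$, $(0,a_1)$, $(b_{n,0}\cos(n\cdot x),0)$,
$(0,b_{n,1}\cos(n\cdot x))$, and those with sines, as a sequence $(U_k)_{k\geq1}$.
Then $\sum_k\|U_k\|_{\cH^s}^2<\infty$. Let $(g_k)$ be independent identically
distributed real random variables such that, for some $c>0$,
\begin{equation}\label{subgauss}
\E\,e^{\gamma g_k}\leq e^{c\gamma^2},\qquad\forall\,\gamma\in\R.
\end{equation}
They are centered and have finite variance, so $\sum_kg_kU_k$ converges in
$L^2(\Omega;\cH^s)$. Its law is a probability measure $\mu$ on $\cH^s$, and
$\mathcal M^s$ denotes the set of all such laws. Here is the main theorem of \cite{BT}.

\begin{theorem}[{\cite[Theorem 2]{BT}}]\label{main}
Let $0\leq s<1$ and $\mu\in\mathcal M^s$. There is a set $\Sigma\subset\cH^s$ of full
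$\mu$ measure with the following properties.
\begin{enumerate}
\item[(i)] For each $V\in\Sigma$, problem \eqref{NLW} has exactly one global solution
such that
$$
(v,\partial_tv)\in\bar S(t)V+C(\R;\cH^1).
$$
\item[(ii)] The flow $\Phi(t)V\equiv(v(t),\partial_tv(t))$ satisfies
$\Phi(t)\Sigma=\Sigma$ for all $t\in\R$.
\item[(iii)] Given $\varepsilon>0$, there are constants $C,\delta>0$ and a measurable
function $M=M(V)>0$ such that $\mu(M>\lambda)\leq Ce^{-\lambda^\delta}$ for all
$\lambda>0$ and such that, for $\mu$ almost every $V$ and all $t\in\R$, the function
$w=v-S(t)(1-P_1)V$ obeys
\begin{equation}\label{growth}
\|(w(t),\partial_tw(t))\|_{\cH^1}\leq
\begin{cases}
C(M+|t|)^{\frac{1-s}{s}+\varepsilon}&\text{if }s>0,\\
Ce^{C(M+|t|)^2}&\text{if }s=0.
\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

In \cite{BT} the last bound is written with $t$ in place of $|t|$, the proof being
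given for positive times. The continuity of the flow in probability is a separate
theorem of \cite{BT}, which we do not discuss.

The original proof consists of three arguments. For $s>0$, the free wave is almost
surely in $L^1_{\rm loc}(\R;L^\infty)$, and Gronwall's lemma gives global existence.
The polynomial bound comes from a high-low frequency decomposition, with large
deviation estimates for four families of events. For $s=0$ the $L^\infty$ bound is not
available. This case requires two more families of events, a bootstrap involving $L^j$
norms with $j\to\infty$, and a second invariant set. The large deviation estimates
rest on a moment inequality from \cite{BT1}. Accounts of the theory can be found in
\cite{dB,Tz}, and the same scheme for the polynomial bound is used in \cite{BTT}.

Our proof has two ingredients. The first is a deterministic inequality
(Proposition~\ref{energy}). It says, roughly, that if $e^{z^2/\sigma^2}$ is
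integrable, $z$ being the free wave, then the square root of the logarithm of the
energy of $v-z$ moves at average speed $O(\sigma)$. For the frequencies $|n|\geq N$ of
a random free wave one can take $\sigma\approx N^{-s}$, and the two cases of
\eqref{growth} are two choices of $N$ in one estimate. The second ingredient is a
function $K(V)$, defined in \eqref{K}, which adds up all the exponential integrals we
need. Its expectation is finite, and $M$ is a power of $\log K$, so the tail estimate
is Markov's inequality. No $L^\infty$ bound, moment inequality, family of exceptional
events or bootstrap is needed. Invariance requires no estimate, because we let $\Sigma$
consist of all the data with a global solution. The same proof gives, for $s>0$,
\begin{equation}\label{sharp}
\|(w(t),\partial_tw(t))\|_{\cH^1}\leq
C(1+|t|)^{\frac{1-s}{s}}\big(\log K+\log(1+|t|)\big)^{\frac{1+s}{2s}},
\end{equation}
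which is stronger than \eqref{growth}.

Several ideas below are borrowed. Subtracting the free wave goes back to Bourgain
\cite{Bo1}, and the energy identity for the remainder is that of \cite{BT}. The
frequency splitting is also that of \cite{BT}, which follows \cite{Bo2,GP}.
Proposition~\ref{energy} is a form of the argument of Yudovich \cite{Yu} (see also
\cite{BG}), which \cite{BT} introduced in this problem for $s=0$. Later versions for
random wave equations, some written as logarithmic differential inequalities, appear
in \cite{GKOT,La,LO}. The exponential square integrability of random Fourier series is
due to Paley and Zygmund \cite{PZ}. What we add is a version of Yudovich's argument
which needs only one space-time integral and keeps track of $\sigma$, and the
observation that it proves the whole theorem.

Sections~\ref{s2}, \ref{s3} and \ref{s4} prove (i), (ii) and (iii) respectively. The
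expectation of $K$ is estimated in the appendix. No result of the papers quoted above
is used.

\medskip\noindent{\bf Notation.}
The measure $dx$ on $\T^3=(\R/2\pi\Z)^3$ has mass one, and $\|\cdot\|_p$ is the norm of
$L^p(\T^3)$. The Hilbert norms of $H^s$ and $\cH^s$ are defined with the weight
$\langle n\rangle=(1+|n|^2)^{1/2}$. We put $a_+=\max(a,0)$. A set has full measure if
it contains a Borel set of measure one. Constants $C$ may depend on $s$, $\mu$ and
$\varepsilon$, but not on $V$, $N$, $T$ or $t$.

\section{Almost sure global well-posedness}\label{s2}
We begin with the local theory, which is standard. Set
$$
X=\{V\in\cH^s\,:\,S(\cdot)V\in L^3_{\rm loc}(\R;L^6)\}.
$$
This vector space is preserved by the group $\bar S(t)$, and it contains $\cH^1$ by the
Sobolev embedding $H^1\subset L^6$. For $V\in X$, a \emph{solution} on an interval
$I\ni0$ will mean a distributional solution of \eqref{NLW} such that
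$$
W(t)\equiv(v(t),\partial_tv(t))-\bar S(t)V\in C(I;\cH^1).
$$
Solutions can be restarted at any $t_0\in I$. Indeed, since $W(t_0)\in\cH^1$,
\begin{equation}\label{restart}
V'\equiv\bar S(t_0)V+W(t_0)\in X,\quad\text{and $v(t_0+\cdot)$ is a solution with
data $V'$.}
\end{equation}

\begin{proposition}\label{local}
Each $V\in X$ has a unique maximal solution, defined on an open interval $I$. If $W$ is
bounded in $\cH^1$ on bounded subsets of $I$, then $I=\R$.
\end{proposition}

\begin{proof}
Let $J\subset[-1,1]$ be a compact interval containing $0$, and let $\|\cdot\|_J$ be the
norm of $L^3(J;L^6)$. Put $DF(t)=\int_0^tS(t-t')(0,F(t'))\,dt'$. The map
$F\mapsto(DF,\partial_tDF)$ is bounded from $L^1(J;L^2)$ to $C(J;\cH^1)$, uniformly in
$J$. Hence the solutions on $J$ are exactly the fixed points in $L^3(J;L^6)$ of
$v\mapsto S(t)V-D(v^3)$. By the inequalities of Sobolev and H\"older,
$$
\|D(v^3-\tilde v^3)\|_J\leq C_0\big(\|v\|_J^2+\|\tilde v\|_J^2\big)\|v-\tilde v\|_J.
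$$
Let $\eta=(16C_0)^{-1/2}$. If $\|S(\cdot)V\|_J\leq\eta$, our map is a contraction of the
ball $\|v\|_J\leq2\eta$. For short $J$ this condition holds, and any two given
solutions lie in the ball. This gives local existence and uniqueness, and then, by
\eqref{restart}, a unique maximal solution.

Suppose that $W$ is bounded near a finite endpoint $t_*$ of $I$. For $t_0\in I$ close
to $t_*$, take $V'$ as in \eqref{restart} and $\tau=2|t_*-t_0|$. Then
$$
\|S(\cdot)V'\|_{[-\tau,\tau]}\leq
\|S(\cdot)V\|_{L^3([t_0-\tau,t_0+\tau];L^6)}+C\tau^{1/3}\|W(t_0)\|_{\cH^1},
$$
which tends to $0$ as $t_0\to t_*$. So $v$ extends past $t_*$, a contradiction.
\end{proof}

We turn to the energy
$$
\cE(w)=\int_{\T^3}\Big(\frac12(\partial_tw)^2+\frac12|\nabla w|^2+\frac14w^4\Big)dx.
$$
To estimate it, we shall cut the free wave at a height which depends on the current
energy. The part above the cut is controlled by the inequality
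\begin{equation}\label{cut}
\big\|(|f|-\ell)_+\big\|_6^6\leq6\,e^{-\ell^2}\int_{\T^3}e^{f^2}dx,\qquad\ell\geq0,
\end{equation}
which holds because $(|f|-\ell)_+^2\leq(f^2-\ell^2)_+$ and $a_+^3\leq6e^a$.

\begin{proposition}\label{energy}
Let $0<\sigma\leq A$, $R\geq1$, $T>0$, and let $z$ be a real function such that
\begin{equation}\label{hyp}
\frac1{2T}\int_{-T}^T\int_{\T^3}e^{z^2/\sigma^2}dx\,dt\leq e^{R^2}.
\end{equation}
Let $(w,\partial_tw)\in C(J;\cH^1)$ solve $(\partial_t^2-\Delta)w+(z+w)^3=0$ on an
interval $J\subset[-T,T]$ containing $0$, and set
$$
y(t)=\sqrt{R^4+\cE(w(t))},\qquad\ell(t)=\sqrt{R^2+6\log y(t)}.
$$
Then $\ell(t)\leq\ell(0)+C\sigma T$ for all $t\in J$, where $C$ depends only on $A$.
\end{proposition}

\begin{proof}
Since $y\geq R^2\geq1$, the definitions and the Sobolev embedding give
\begin{equation}\label{coercive}
\|w\|_4^2\leq2y,\qquad\|w\|_6+\|(w,\partial_tw)\|_{\cH^1}\leq Cy,\qquad
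1\leq\ell^2\leq7y.
\end{equation}
By \eqref{hyp}, $z\in L^6([-T,T]\times\T^3)$, so $(z+w)^3\in L^1_{\rm loc}(J;L^2)$ and
the energy identity for the linear wave equation applies to $w$. Also
$\frac{d}{dt}\int w^4=4\int w^3\partial_tw$, because $w\in C(J;L^6)\cap C^1(J;L^2)$.
Thus $y$ is locally absolutely continuous and
$$
2yy'=\int_{\T^3}\partial_tw\,\big(w^3-(z+w)^3\big)dx,\qquad\text{whence}\qquad
|y'|\leq C\big\||z|w^2+|z|^3\big\|_2.
$$
At each time, write $|z|\leq\sigma(\ell+r)$ with $r=(|z|/\sigma-\ell)_+$. As
$e^{-\ell^2}=e^{-R^2}y^{-6}$, inequality \eqref{cut} yields
$$
\|r\|_6\leq\frac{h^{1/6}}{y},\qquad\text{where}\quad
h(t)=1+6e^{-R^2}\int_{\T^3}e^{z^2/\sigma^2}dx.
$$
Using H\"older's inequality, $\sigma^3\leq A^2\sigma$ and \eqref{coercive}, we obtain
$$
|y'|\leq C\sigma\big(\ell\|w\|_4^2+\|r\|_6\|w\|_6^2+\ell^3+\|r\|_6^3\big)
\leq C\sigma\ell yh.
$$
Therefore $|\ell'|=3|y'|/(\ell y)\leq C\sigma h$. Finally,
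$\int_{-T}^Th\,dt\leq14T$ by \eqref{hyp}.
\end{proof}

From now on we fix $A>0$ with $A^2\geq32c\sum_k\|U_k\|_{\cH^s}^2$. For
$V=(v_0,v_1)\in\cH^s$, we put $z_N(t)=S(t)(1-P_N)V$ and
\begin{equation}\label{K}
K(V)=e^{\|V\|_{\cH^s}^2/A^2}+\sum_{N\geq1}\frac1{N^2}\int_{\T^3}
\Big(e^{(P_Nv_0/A)^2}+\int_\R e^{(N^sz_N/A)^2}\frac{dt}{1+t^2}\Big)dx.
\end{equation}
Note that $K\geq2+\pi>e$. We check in the appendix that each exponential in \eqref{K}
has expectation at most $\sqrt2$, so that
\begin{equation}\label{EK}
\int_{\cH^s}K\,d\mu\leq12.
\end{equation}
This is all that we shall use about $\mu$. In particular, $K$ is almost surely finite.

\begin{proposition}\label{global}
If $K(V)<\infty$, then $V\in X$ and its maximal solution is global.
\end{proposition}

\begin{proof}
Let $N\geq1$ and $T\geq1$. Since $1+t^2\leq2T^2$ on $[-T,T]$, the definition of $K$
shows that
\begin{equation}\label{choice}
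z_N\text{ satisfies \eqref{hyp} with}\quad\sigma=AN^{-s},\quad R^2=\log(KN^2T).
\end{equation}
Take $N=1$. Then $z_1\in L^6_{\rm loc}(\R\times\T^3)$ and $P_1V\in\cH^1$, so $V\in X$.
Let $v$ be the maximal solution, defined on $I$, and let $w=v-z_1$. By
Proposition~\ref{energy} and \eqref{coercive}, $(w,\partial_tw)=W+\bar S(t)P_1V$ is
bounded in $\cH^1$ on $I\cap[-T,T]$ for every $T$. Proposition~\ref{local} gives
$I=\R$.
\end{proof}

\section{The invariant set}\label{s3}
Let $\Sigma$ be the set of all $V\in X$ whose maximal solution is global. It does not
depend on $\mu$.

\begin{proposition}
The set $\Sigma$ has full measure and satisfies {\rm(i)} and {\rm(ii)} of
Theorem~\ref{main}.
\end{proposition}

\begin{proof}
By Proposition~\ref{global}, $\Sigma$ contains $\{K<\infty\}$, which has measure one by
\eqref{EK}. Property (i) follows from the definition of $\Sigma$ and
Proposition~\ref{local}. If $V\in\Sigma$ and $t_0\in\R$, then \eqref{restart} shows
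that $\Phi(t_0)V$ lies in $X$ and has the global solution $v(t_0+\cdot)$. Hence
$\Phi(t_0)\Sigma\subset\Sigma$ and, by uniqueness, $\Phi(t)\Phi(t_0)=\Phi(t+t_0)$ on
$\Sigma$. Thus $\Phi(t)$ is a bijection of $\Sigma$, with inverse $\Phi(-t)$.
\end{proof}

\section{Growth of the Sobolev norms}\label{s4}
Throughout this section $K=K(V)$ is finite, $v$ is the global solution with data $V$,
and $w=v-z_1$. Both cases of \eqref{growth} come from the next estimate.

\begin{proposition}\label{bound}
Let $N\geq1$ be an integer, $T\geq1$ and $R^2=\log(KN^2T)$. For $|t|\leq T$,
\begin{equation}\label{master}
\|(w(t),\partial_tw(t))\|_{\cH^1}\leq
CR^2N^{1-s}\exp\big(CTN^{-s}(R+TN^{-s})\big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{choice}, Proposition~\ref{energy} applies to $z_N$ and $w_N=v-z_N$, whose
initial data are $P_NV$. Let $y$ and $\ell$ be the corresponding functions. The
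definition of $K$ gives $\|V\|_{\cH^s}\leq AR$ and
$\int e^{(P_Nv_0/A)^2}dx\leq e^{R^2}$. Using \eqref{cut} at height $R$ for the second
bound, we get
$$
\|P_NV\|_{\cH^1}\leq ARN^{1-s},\qquad
\|P_Nv_0\|_4\leq\|P_Nv_0\|_6\leq A(R+6^{1/6}).
$$
Hence $y(0)\leq CR^2N^{1-s}$ and, since $\log N\leq R^2$, also $\ell(0)\leq CR$.
Squaring the inequality $\ell(t)\leq\ell(0)+CTN^{-s}$, we find
$$
\log y(t)\leq\log y(0)+CTN^{-s}(R+TN^{-s}).
$$
By \eqref{coercive}, this proves \eqref{master} with $w_N$ in place of $w$. The
difference $w_N-w=S(t)(P_N-P_1)V$ is a free wave with mean zero. By conservation of the
linear energy, its $\cH^1$ norm is at most
$\sqrt2\,\|P_NV\|_{\cH^1}\leq CRN^{1-s}$ at all times.
\end{proof}

\begin{proof}[Proof of \eqref{sharp} and of Theorem~\ref{main}\,{\rm(iii)}]
Set
$$
M=(\log K)^{1/\delta},\qquad\text{where}\quad\delta=2\ \text{ if }s=0,\qquad
\delta=\frac{2s\varepsilon}{1+s}\ \text{ if }s>0.
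$$
By \eqref{EK} and Markov's inequality,
$\mu(M>\lambda)=\mu(K>e^{\lambda^\delta})\leq12e^{-\lambda^\delta}$.
Given $t\in\R$, let $T=1+|t|$ and $L=\log(KT)\geq1$. Since $M\geq1$, we have
\begin{equation}\label{TL}
T\leq M+|t|,\qquad L=M^\delta+\log T\leq C(M+|t|)^\delta.
\end{equation}

If $s=0$, take $N=1$. Then $R^2=L$, and the right-hand side of \eqref{master} is at
most $Ce^{C(L+T^2)}$. By \eqref{TL}, this is at most $Ce^{C(M+|t|)^2}$.

If $s>0$, take $N=\lceil(T\sqrt L)^{1/s}\rceil$. Then $TN^{-s}\leq L^{-1/2}$ and
$R^2=L+2\log N\leq CL$, so the exponential in \eqref{master} is bounded. Therefore
$$
\|(w(t),\partial_tw(t))\|_{\cH^1}\leq CL\,(T\sqrt L)^{\frac{1-s}{s}}
=CT^{\frac{1-s}{s}}L^{\frac{1+s}{2s}}.
$$
This is \eqref{sharp}, and \eqref{growth} follows from \eqref{TL} and the choice of
$\delta$.
\end{proof}

\appendix
\section{Exponential moments of random series}
It remains to prove \eqref{EK}. We use the following classical consequence of
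\eqref{subgauss}.

\begin{lemma}\label{gauss}
If $\xi=\sum_kd_kg_k$ is a finite sum with real coefficients and $8c\sum_kd_k^2\leq1$,
then $\E\,e^{\xi^2}\leq\sqrt2$.
\end{lemma}

\begin{proof}
Independence and \eqref{subgauss} give $\E\,e^{\gamma\xi}\leq e^{\gamma^2/8}$. Hence
\[
\E\,e^{\xi^2}=\frac1{2\sqrt\pi}\int_\R\E\,e^{\gamma\xi-\gamma^2/4}\,d\gamma
\leq\frac1{2\sqrt\pi}\int_\R e^{-\gamma^2/8}\,d\gamma=\sqrt2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{EK}]
By Fatou's lemma, $f\mapsto\int e^{f^2}dx$ is lower semicontinuous on $L^2$, and so $K$
is lower semicontinuous on $\cH^s$. In particular it is Borel measurable. A
subsequence of the partial sums of $\sum_kg_kU_k$ converges almost surely in $\cH^s$.
By Fatou's lemma again, it is enough to show that $\E K(V)\leq12$ when $V$ is one of
these partial sums.

Let $n_k$ be the frequency of $U_k$. Since $U_k$ is a single Fourier mode,
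$$
|S(t)U_k(x)|\leq2\langle n_k\rangle^{-s}\|U_k\|_{\cH^s}\qquad
\text{if }n_k\neq0\text{ or }t=0.
$$
So, for fixed $N$, $t$ and $x$, both $P_Nv_0(x)/A$ and $N^sz_N(t,x)/A$ have the form
$\sum_kd_kg_k$ with $|d_k|\leq2\|U_k\|_{\cH^s}/A$. By the choice of $A$,
Lemma~\ref{gauss} applies to them.

Next, each $U_k$ is orthogonal in $\cH^s$ to all the other terms except at most one,
of frequency $-n_k$. Thus
$$
\frac{\|V\|_{\cH^s}^2}{A^2}\leq\sum_kp_k\,\frac{g_k^2}{8c},\qquad\text{where}\quad
p_k=\frac{16c\|U_k\|_{\cH^s}^2}{A^2},\quad\sum_kp_k\leq1.
$$
Lemma~\ref{gauss} gives $\E\,e^{g_k^2/(8c)}\leq\sqrt2$, and therefore
$\E\,e^{\|V\|_{\cH^s}^2/A^2}\leq\sqrt2$ by convexity of the exponential. Integrating in
$t$ and $x$ and summing over $N$, we conclude that
\[
\E K(V)\leq\sqrt2\,\Big(1+\frac{\pi^2}{6}(1+\pi)\Big)<12.\qedhere
\]
\end{proof}

\end{document}
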